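\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{MainTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\bla}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bS}{{\boldsymbol{S}}}
\newcommand{\bT}{{\boldsymbol{T}}}
\newcommand{\ba}{{\boldsymbol{a}}}
\newcommand{\bb}{{\boldsymbol{b}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\tts}{\mathtt{s}}
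\newcommand{\ttp}{\mathtt{p}}
\newcommand{\Std}{\operatorname{Std}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Schurification without straightening]{Schurification without straightening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kleshchev and Muth that the generalized Schur algebra $T^A_\fa(n,d)$ of a based quasi-hereditary superalgebra $A$ is based quasi-hereditary for $d\leq n$. The heredity data is the same as theirs. We show that standard codeterminants pair unitriangularly with products of super minors, so that they form a basis for reasons of rank. No straightening algorithm is needed.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to prove, by a short and direct argument, that `schurification' takes quasi-hereditary algebras to quasi-hereditary algebras.

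Fix a commutative domain $\kk$ of characteristic $0$. To a $\kk$-superalgebra $A$ and a suitable subalgebra $\fa\subseteq A_{\bar 0}$, Kleshchev and Muth \cite{KM2} attach a subalgebra of full rank
$$
T^A_\fa(n,d)\subseteq S^A(n,d):=(M_n(A)^{\otimes d})^{\Si_d}.
$$
For $A=\fa=\kk$ this is the classical Schur algebra. For zigzag superalgebras one gets Turner's double algebras, which describe RoCK blocks of symmetric groups \cite{EK}. The principal result of \cite{KM3}, on which its results about decomposition numbers and blocks depend, is \cite[Theorem 1]{KM3}. We prove it as Theorem~\ref{TMain}:

\begin{MainTheorem}\label{T1}
Suppose that $A$ is a based quasi-hereditary $\kk$-superalgebra whose heredity data $I,X,Y$ is $\fa$-conforming, and that $d\leq n$. Then $\La^I_+(n,d),\X,\Y$ is a heredity data on $T^A_\fa(n,d)$. In particular, $T^A_\fa(n,d)$ is based quasi-hereditary.
\end{MainTheorem}

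Here $\La^I_+(n,d)$ is a poset of multipartitions, and $\X$ and $\Y$ consist of elements $\X_\bS$ and $\Y_\bT$ labeled by standard colored tableaux. The partial order and the elements are exactly those of \cite{KM3}, and $A$ need not have an identity.

The main point is that the standard {\em codeterminants} $\X_\bS\Y_\bT$ form a basis. For the classical Schur algebra this is due to Green \cite{Gr}, and Woodcock \cite{W} found a straightening algorithm for codeterminants. The proof in \cite{KM3} writes each element of the natural basis as a codeterminant, extends Woodcock's algorithm to super tableaux of one color, and passes to several colors using the shuffle product. Independence comes from the super RSK correspondence \cite{LNS}, and a further induction identifies the heredity ideals. For an ordinary cellular algebra $A$, Axtell \cite{A} has proved that $S^A(n,d)$ is cellular by generalizing the Cauchy filtration of divided powers.

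We replace this machinery by the computation of one leading term. The dual of the lattice $T^A_\fa(n,d)$ is a space of polynomials in supercommuting variables $z_{a,b}$, in which divided powers are allowed when $a$ and $b$ are both odd. To evaluate a polynomial on codeterminants, one substitutes a product of two generic matrices for $(z_{a,b})$ and reads off coefficients. The divided powers allowed are just those needed to define minors of $(z_{a,b})$, and the Cauchy--Binet formula shows that products of minors pair unitriangularly with standard codeterminants. As the number of standard codeterminants equals the rank, they form a basis over $\kk$. The other axioms then follow by comparing weights.

Several of these ideas have earlier sources. The substitution and the monomial order are those used by Swan \cite[\S5]{S} to prove linear independence of standard products of ordinary minors. His argument is close to that of D\'esarm\'enien, Kung and Rota \cite{DKR}, and unitriangular matrices of this kind appear in \cite{D}. Up to conventions, our polynomial ring and minors are the letterplace superalgebra and biproducts of Grosshans, Rota and Stein \cite{GRS}. Their standard basis theorem, proved by straightening, is a close relative of Theorem~\ref{TBasis}. That the ideal axiom for a heredity basis can be traded for a condition on weights was observed by Brundan and Stroppel \cite[\S5.1]{BS}. What we add is the use of the leading term computation, in the super setting, as a unimodular pairing with the lattice $T^A_\fa(n,d)$. No result of the papers just mentioned is assumed. We quote only textbook identities for Schur functions, which are stated in \S\ref{SSCount}.

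The paper is arranged as follows. Section~\ref{SQH} contains the definition of heredity data. In Section~\ref{SComb} we introduce tableaux, compare their weights with their shapes, and count them. Section~\ref{SSchur} describes $T^A_\fa(n,d)$ and its dual. The basis theorem is proved in Section~\ref{SCod}, and Theorem~\ref{T1} in Section~\ref{SMain}.

\section{Quasi-hereditary algebras}\label{SQH}

Let $\K$ be the field of fractions of $\kk$. The parity of a homogeneous element $v$ is denoted $\bar v$. Tensor products are over $\kk$ and are multiplied with the usual sign rule. As in \cite{KM3}, the superalgebra $A$ may carry an additional $\Z$-grading; this plays no part in the signs.

\begin{Definition}[\cite{KM1,KM3}]\label{DHer}
Let $I$ be a finite poset, and let $X=\bigsqcup_{i\in I}X(i)$ and $Y=\bigsqcup_{i\in I}Y(i)$ be finite sets of homogeneous elements of a superalgebra $A$, with chosen {\em initial elements} $e_i\in X(i)\cap Y(i)$. Write $A^{>i}$ for the span of the sets $X(j)Y(j)$ with $j>i$. Then $I,X,Y$ is a {\em heredity data}, and $A$ is {\em based quasi-hereditary}, if:
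\begin{enumerate}
\item[(a)] the products $xy$, for $(x,y)\in\bigsqcup_{i\in I}X(i)\times Y(i)$, form a basis of $A$;
\item[(b)] $Ax\subseteq \spa X(i)+A^{>i}$ and $yA\subseteq\spa Y(i)+A^{>i}$ for $x\in X(i)$, $y\in Y(i)$;
\item[(c)] for $x\in X(i)$, $y\in Y(i)$ and $j\in I$,
\begin{align*}
xe_i&=x, & e_ix&=\delta_{x,e_i}x, & e_jx&\in\{x,0\},\\
e_iy&=y, & ye_i&=\delta_{y,e_i}y, & ye_j&\in\{y,0\}.
\end{align*}
\end{enumerate}
The data is {\em $\fa$-conforming}, for a subalgebra $\fa\subseteq A_{\bar 0}$, if $I$ together with the even elements of $X$ and $Y$ is a heredity data on $\fa$.
\end{Definition}

From now on $A$ has an $\fa$-conforming heredity data $I,X,Y$. Note that the elements $x=xe_i$ and $y=e_iy$ belong to the basis in (a).

\begin{Lemma}\label{LIdem}
The $e_i$ are orthogonal even idempotents. Moreover, for $x\in X(i)$:
\begin{enumerate}
\item[{\rm (i)}] if $j\neq i$ then $xe_j=0$ and $xY(j)=0$;
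\item[{\rm (ii)}] there is at most one $j$ with $e_jx=x$; it satisfies $j\leq i$, with equality only if $x=e_i$.
\end{enumerate}
The left-right mirror images of these statements hold for $y\in Y(i)$.
\end{Lemma}

\begin{proof}
A non-zero homogeneous idempotent is even. By (c), $e_ie_j$ lies in both $\{e_i,0\}$ and $\{e_j,0\}$, so it is zero for $i\neq j$. This gives (i), as $x=xe_i$ and $y=e_jy$ for $y\in Y(j)$. It also gives the uniqueness in (ii). If $e_jx=x$, then (b) applied to $e_j\in Y(j)$ shows that $x$ is in the span of the sets $X(k)Y(k)$ with $k\geq j$. Hence $i\geq j$ by (a). If $i=j$ then $x=e_i$ by (c).
\end{proof}

\section{Combinatorics}\label{SComb}

Fix integers $n\geq 1$ and $d\geq 0$, and put $[1,n]:=\{1,\dots,n\}$.

\subsection{Multipartitions and tableaux}
Let $\La^I(n,d)$ be the set of tuples $\bla=(\la^{(i)})_{i\in I}$ with $\la^{(i)}\in\Z_{\geq0}^n$ and $\sum_i|\la^{(i)}|=d$, where $|\la|$ is the sum of the parts of $\la$. The tuples consisting of partitions form the subset $\La^I_+(n,d)$. We write $\bmu\leq\bla$ if
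\begin{equation}\label{EOrder}
\sum_{j\geq i}|\mu^{(j)}|\leq\sum_{j\geq i}|\la^{(j)}|\qquad(i\in I),
\end{equation}
and either one of these inequalities is strict, or for all $i$ we have $|\mu^{(i)}|=|\la^{(i)}|$ and $\mu^{(i)}\unlhd\la^{(i)}$ in the dominance order.

The alphabet $\sA_{X(i)}:=[1,n]\times X(i)$ has letters $r^x:=(r,x)$, and the parity of $r^x$ is that of $x$. Fix any total order on it such that $r^x<s^x$ whenever $r<s$. The {\em nodes} of $\bla\in\La^I(n,d)$ are the triples $(i,k,c)$ with $1\leq c\leq\la^{(i)}_k$; such a node is in component $i$, row $k$ and column $c$. Nodes are read in lexicographic order, for a fixed total order refining the order on $I$.

A {\em row standard $X$-tableau} of shape $\bla$ fills the nodes of each component $i$ with letters of $\sA_{X(i)}$, so that each row is weakly increasing and repeats no odd letter. It is {\em standard} if $\bla\in\La^I_+(n,d)$ and, in addition, each column is weakly increasing and repeats no even letter. Rows and columns are always taken within one component. We write $\Std^X(\bla)$ for the set of standard $X$-tableaux of shape $\bla$.

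The same definitions apply to $Y$. For $\bla\in\La^I_+(n,d)$, the {\em initial tableau} $\bT^\bla:(i,k,c)\mapsto k^{e_i}$ belongs to both $\Std^X(\bla)$ and $\Std^Y(\bla)$.

\subsection{Weights}
The {\em weight} of an $X$-tableau $\bS$ is the tuple $\wt(\bS)=\bmu$, where $\mu^{(j)}_r$ is the number of entries $r^x$ of $\bS$ with $e_jx=x$. For a $Y$-tableau we count the entries $r^y$ with $ye_j=y$. Each entry is counted at most once, and possibly not at all.

\begin{Lemma}\label{LWeight}
Let $\bS$ be a standard $X$- or $Y$-tableau of shape $\bla$, and suppose that $\bmu:=\wt(\bS)$ lies in $\La^I(n,d)$. Then $\bmu\leq\bla$, with equality if and only if $\bS=\bT^\bla$.
\end{Lemma}

\begin{proof}
As $\bmu$ has size $d$, every entry is counted. By Lemma~\ref{LIdem}(ii), an entry in component $i$ contributes to $\mu^{(j)}$ for some $j\leq i$. This gives (\ref{EOrder}). If $j<i$ for some entry, then the inequality (\ref{EOrder}) for this $i$ is strict, so $\bmu<\bla$.

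Otherwise, for each $i$, all entries in component $i$ have the form $r^{e_i}$, and $|\mu^{(i)}|=|\la^{(i)}|$. These letters are even, so columns increase strictly, and the entries $1^{e_i},\dots,r^{e_i}$ lie in the first $r$ rows. Hence $\mu^{(i)}\unlhd\la^{(i)}$. We have $\bmu=\bla$ exactly when these entries fill the first $r$ rows for all $r$ and $i$, that is, when $\bS=\bT^\bla$.
\end{proof}

\subsection{Counting}\label{SSCount}
Let
$$
P:=\bigsqcup_{i\in I}\sA_{X(i)}\times\sA_{Y(i)},
$$
and give $(a,b)\in P$ the parity $\bar a+\bar b$. Let $W_d$ be the set of multisets of $d$ elements of $P$ in which no odd element is repeated.

The next lemma is a form of the well-known super Cauchy identity. We derive it from the following facts about Schur functions $\tts_\la$, power sums $\ttp_k$, and the involution $\omega$ of the ring of symmetric functions over $\Q$ \cite[I.2, I.4, I.5]{M}:
\begin{enumerate}
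\item[(S1)] $\sum_\la q^{|\la|}\,\tts_\la\otimes \tts_\la=\exp\big(\sum_{k\geq1}q^k\,\ttp_k\otimes \ttp_k/k\big)$.
\item[(S2)] On a union of $m$ sets of variables, $\tts_\la$ is the sum, over all chains of partitions $\varnothing=\nu^0\subseteq\dots\subseteq\nu^m=\la$, of the products $\prod_j\tts_{\nu^j/\nu^{j-1}}$, where the $j$th factor is taken in the $j$th set.
\item[(S3)] $\tts_{\la/\mu}(1,0,0,\dots)$ is $1$ if $\la/\mu$ is a horizontal strip, and $0$ otherwise.
\item[(S4)] $\omega(\tts_{\la/\mu})=\tts_{\la'/\mu'}$ and $\omega(\ttp_k)=(-1)^{k-1}\ttp_k$.
\end{enumerate}

\begin{Lemma}\label{LCount}
If $d\leq n$ then $|W_d|=\sum_{\bla\in\La^I_+(n,d)}|\Std^X(\bla)|\,|\Std^Y(\bla)|$.
\end{Lemma}

\begin{proof}
Let $a_1<\dots<a_m$ be the letters of $\sA_{X(i)}$. Evaluate a symmetric function on a union of $m$ sets of variables, apply $\omega$ in the $j$th set whenever $a_j$ is odd, and then specialize each set to $(1,0,0,\dots)$. This defines a ring homomorphism $\chi_{X(i)}$ to $\Q$, with $\chi_{X(i)}(\ttp_k)=\sum_j(-1)^{(k-1)\bar a_j}$. By (S2)--(S4), $\chi_{X(i)}(\tts_\la)$ counts the chains whose $j$th step is a horizontal strip for $a_j$ even and a vertical strip for $a_j$ odd. These are the standard fillings of $\la$ from $\sA_{X(i)}$.

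Define $\chi_{Y(i)}$ likewise, apply $\chi_{X(i)}\otimes\chi_{Y(i)}$ to (S1), and multiply over $i$:
$$
\prod_{i\in I}\sum_\la q^{|\la|}\chi_{X(i)}(\tts_\la)\chi_{Y(i)}(\tts_\la)
=\prod_{p\in P}\exp\sum_{k\geq1}\frac{(-1)^{(k-1)\bar p}q^k}{k}.
$$
The factor on the right is $(1-q)^{-1}$ for even $p$ and $1+q$ for odd $p$, so the coefficient of $q^d$ is $|W_d|$. On the left this coefficient is the sum in the statement, since a partition of size at most $d$ has at most $n$ parts.
\end{proof}

\section{Generalized Schur algebras}\label{SSchur}

\subsection{The lattice $T^A_\fa(n,d)$}
Put $M:=M_n(A)$. It has the homogeneous basis
$$
v_p:=xyE_{r,s}\qquad(p=(r^x,s^y)\in P),
$$
where the $E_{r,s}$ are matrix units. Let $P_\fc\subseteq P$ consist of the pairs of two odd letters. By conformity, the $v_p$ with $p$ even and $p\notin P_\fc$ form a basis of the subalgebra $M_n(\fa)$.

The group $\Si_d$ permutes the factors of $M^{\otimes d}$, with a sign for each interchange of two odd factors. If $\{p_1,\dots,p_d\}\in W_d$, let $\xi(p_1,\dots,p_d)$ be the sum of the distinct elements in the orbit of $v_{p_1}\otimes\dots\otimes v_{p_d}$. It has one term for each distinct rearrangement of $(p_1,\dots,p_d)$. Fix a listing $p_1,\dots,p_d$ of each $w\in W_d$, write $w_p$ for the multiplicity of $p$ in $w$, and set
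$$
[w]^!_\fc:=\prod_{p\in P_\fc}w_p!,\qquad \eta_w:=[w]^!_\fc\,\xi(p_1,\dots,p_d).
$$
The $\eta_w$ are homogeneous and linearly independent. By definition \cite{KM2},
$$
T^A_\fa(n,d):=\spa(\eta_w\mid w\in W_d).
$$

\subsection{Generic elements}
Let $R$ be a supercommutative $\K$-superalgebra. For homogeneous $c,c'\in R$ and $v,v'\in M^{\otimes d}$, the sign rule gives
\begin{equation}\label{ESign}
(c\otimes v)(c'\otimes v')=c'c\otimes vv'\qquad\text{if }\bar c=\bar v.
\end{equation}
For an even element $g\in R\otimes M$, set $g^{\otimes d}:=g_1\cdots g_d\in R\otimes M^{\otimes d}$, where $g_k$ is $g$ placed in the $k$th tensor factor (adjoin an identity to $M$ to form $g_k$). Even elements placed in different factors commute, so for even $g,h$ we have
\begin{equation}\label{EMult}
g^{\otimes d}h^{\otimes d}=(gh)^{\otimes d}.
\end{equation}
If $g=\sum_{p\in P}c_p\otimes v_p$, then
\begin{equation}\label{EExpand}
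g^{\otimes d}=\sum_{\{p_1,\dots,p_d\}\in W_d}c_{p_d}\cdots c_{p_1}\otimes\xi(p_1,\dots,p_d).
\end{equation}
Indeed, by (\ref{ESign}), $g^{\otimes d}$ is the sum of $c_{p_d}\cdots c_{p_1}\otimes v_{p_1}\otimes\dots\otimes v_{p_d}$ over all sequences in $P^d$. A term with a repeated odd index vanishes, and rearranging the $c_p$ produces the same sign as the action of $\Si_d$. In particular, the summands in (\ref{EExpand}) do not depend on the listings chosen.

Now let $\K[z]$ be the free supercommutative algebra on variables $z_p$ of parity $\bar p$, for $p\in P$. For $w\in W_d$, listed as $p_1,\dots,p_d$, set
$$
z^{(w)}:=z_{p_d}\cdots z_{p_1}/[w]^!_\fc,\qquad L_d:=\spa_\kk(z^{(w)}\mid w\in W_d).
$$
Then $L:=\bigoplus_{d\geq 0}L_d$ is the $\kk$-subalgebra generated by all $z_p$ and the divided powers $z_p^m/m!$ with $p\in P_\fc$. We identify $L_d$ with the $\kk$-dual of $T^A_\fa(n,d)$ by $\langle z^{(w)},\eta_{w'}\rangle:=\delta_{w,w'}$. For $Z:=\sum_pz_p\otimes v_p$, formula (\ref{EExpand}) reads
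\begin{equation}\label{EZ}
Z^{\otimes d}=\sum_{w\in W_d}z^{(w)}\otimes\eta_w.
\end{equation}

The following fact from \cite[\S3.2]{KM2} is implicit in the statement of Theorem~\ref{T1}. We include a proof for completeness.

\begin{Lemma}\label{LAlg}
The lattice $T^A_\fa(n,d)$ is closed under multiplication.
\end{Lemma}

\begin{proof}
Take copies $Z',L'$ and $Z'',L''$ of $Z,L$ in two independent sets of variables. Define a homomorphism $\psi:\K[z]\to\K[z',z'']$ by $Z'Z''=\sum_p\psi(z_p)\otimes v_p$. By (\ref{EMult}) and (\ref{EZ}),
$$
\sum_w\psi(z^{(w)})\otimes\eta_w=\sum_{w',w''}(z'')^{(w'')}(z')^{(w')}\otimes\eta_{w'}\eta_{w''},
$$
so it suffices to show that $\psi$ maps $L$ into the ring $L''L'$. Now $\psi(z_p)$ is a $\kk$-linear combination of the products $z''_{p''}z'_{p'}$ such that $v_p$ occurs in $v_{p'}v_{p''}$. Suppose that $p\in P_\fc$. As $M_n(\fa)$ is a subalgebra, either $p'$ and $p''$ are both odd, and the product has square zero, or one of them is in $P_\fc$. In both cases the divided powers of the product lie in $L''L'$. By the multinomial theorem, so do those of $\psi(z_p)$.
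\end{proof}

\section{Codeterminants}\label{SCod}

\subsection{Codeterminants as coefficients}
Let $\bS$ be a row standard $X$-tableau with shape in $\La^I(n,d)$. To an entry $a=r^x$ at a node $(i,k,c)$ attach the pair $p=(a,k^{e_i})\in P$, so that $v_p=xE_{r,k}$. Set $\X_\bS:=\xi(p_1,\dots,p_d)$, with the pairs taken in reading order. For a row standard $Y$-tableau $\bT$, define $\Y_\bT$ in the same way, attaching to $b=s^y$ the pair $p=(k^{e_i},b)$, so that $v_p=yE_{k,s}$. None of these pairs is in $P_\fc$, so $\X_\bS$ and $\Y_\bT$ are of the form $\pm\eta_w$. The products $\X_\bS\Y_\bT$, with $\bS$ and $\bT$ standard of the same shape, are the {\em standard codeterminants}.

Let $\K[t,u]$ be the free supercommutative algebra on the variables
$$
t_{a,k},\quad u_{k,b}\qquad(a\in\sA_{X(i)},\ b\in\sA_{Y(i)},\ i\in I,\ k\in[1,n]),
$$
of parities $\bar a$ and $\bar b$ respectively. We call $k$ the {\em level} of these variables. Let $t^\bS$ be the product of the $t_{a,k}$ over the entries $a$ of $\bS$, where $k$ is the row of the entry, taken in reverse reading order. Define $u^\bT$ similarly. Distinct pairs of row standard tableaux give distinct non-zero monomials $u^\bT t^\bS$, even up to sign. Define a homomorphism
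$$
\varphi:\K[z]\to\K[t,u],\qquad z_{a,b}\mapsto\sum_{k=1}^nu_{k,b}\,t_{a,k}.
$$

\begin{Lemma}\label{LCoef}
For $f\in L_d$ we have
$$
\varphi(f)=\sum_{\bS,\bT}\langle f,\X_\bS\Y_\bT\rangle\,u^\bT t^\bS,
$$
where $\bS$ and $\bT$ run over the row standard $X$- and $Y$-tableaux with shapes in $\La^I(n,d)$.
\end{Lemma}

\begin{proof}
Consider the even elements
$$
g:=\sum_{r^x,\,k}t_{r^x,k}\otimes xE_{r,k},\qquad h:=\sum_{k,\,s^y}u_{k,s^y}\otimes yE_{k,s}.
$$
A row standard tableau is the same thing as a multiset of pairs (letter, row) in which no pair with an odd letter is repeated. So (\ref{EExpand}) gives $g^{\otimes d}=\sum_\bS t^\bS\otimes\X_\bS$ and $h^{\otimes d}=\sum_\bT u^\bT\otimes\Y_\bT$. By (\ref{ESign}) and Lemma~\ref{LIdem}(i), we have $gh=\sum_p\varphi(z_p)\otimes v_p$. Hence (\ref{EMult}) and (\ref{EZ}) yield
$$
\sum_{w\in W_d}\varphi(z^{(w)})\otimes\eta_w=\sum_{\bS,\bT}u^\bT t^\bS\otimes\X_\bS\Y_\bT.
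$$
Apply $\langle f,\cdot\rangle$ to the second tensor factor.
\end{proof}

\subsection{Minors}
Choose a total order on the variables of $\K[t,u]$ in which variables of smaller level are larger, and in which $t_{a,k}>t_{a',k}$ for $a<a'$ and $u_{k,b}>u_{k,b'}$ for $b<b'$. Order the monomials lexicographically by their exponents, starting from the largest variable. This order is compatible with addition of exponents. So the leading term of a product is the product of the leading terms, provided that the latter product is non-zero.

By a {\em column} we mean a weakly increasing sequence of letters in which no even letter is repeated.

\begin{Lemma}\label{LMinor}
Let $m\leq n$, and let $\ba=(a_1,\dots,a_m)$ and $\bb=(b_1,\dots,b_m)$ be columns in $\sA_{X(i)}$ and $\sA_{Y(i)}$. Then there is $D_{\ba,\bb}\in L_m$ such that $\varphi(D_{\ba,\bb})$ has leading term $\pm\prod_{k=1}^mu_{k,b_k}t_{a_k,k}$.
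\end{Lemma}

\begin{proof}
Adjoin supercommuting variables $\alpha_a$ and $\beta_b$, for $a\in\sA_{X(i)}$ and $b\in\sA_{Y(i)}$, with parities {\em opposite} to those of $a$ and $b$. Let $\varphi$ fix them. The products $\alpha_\ba:=\alpha_{a_1}\cdots\alpha_{a_m}$, for columns $\ba$, form a basis of the polynomials of degree $m$ in the $\alpha_a$, and similarly for the products $\beta_\bb$. So we may define $D_{\ba,\bb}\in\K[z]$ by
$$
\Omega:=\sum_{a,b}\beta_b\,z_{a,b}\,\alpha_a,\qquad
\frac{\Omega^m}{m!}=\sum_{\ba,\bb}\beta_\bb\,D_{\ba,\bb}\,\alpha_\ba.
$$
The summands of $\Omega$ are even, so they commute, and $\Omega^m/m!$ is a sum of products of their divided powers. A summand has square zero unless $\alpha_a$ and $\beta_b$ are both even, that is, unless $(a,b)\in P_\fc$. Therefore $D_{\ba,\bb}\in L_m$.

Next, $\varphi(\Omega)=\sum_{k=1}^n\theta'_k\theta_k$, where $\theta'_k:=\sum_b\beta_bu_{k,b}$ and $\theta_k:=\sum_at_{a,k}\alpha_a$ are odd. The elements $\theta'_k\theta_k$ commute and have square zero, whence
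$$
\varphi(\Omega^m/m!)=\sum_{k_1<\dots<k_m}\theta'_{k_1}\theta_{k_1}\cdots\theta'_{k_m}\theta_{k_m}.
$$
Comparing coefficients, we get the Cauchy--Binet formula
$$
\varphi(D_{\ba,\bb})=\sum_{k_1<\dots<k_m}\ \sum_{\ba',\bb'}\pm\prod_{j=1}^mu_{k_j,b'_j}\,t_{a'_j,k_j},
$$
where $\ba'$ and $\bb'$ run over the distinct rearrangements of $\ba$ and $\bb$.

One term has $(k_j,a'_j,b'_j)=(j,a_j,b_j)$ for all $j$. For any other term, take the least $j$ for which this fails. The two monomials agree in the levels less than $j$. In level $j$ the other term has either no variable, or the factor $u_{j,b'_j}t_{a'_j,j}$ with $a'_j\geq a_j$, $b'_j\geq b_j$ and at least one inequality strict. In both cases it is smaller.
\end{proof}

If all letters are even then $D_{\ba,\bb}=\pm\det(z_{a_j,b_k})$. If $\ba=(a,\dots,a)$ and $\bb=(b,\dots,b)$ with $a,b$ odd, then $D_{\ba,\bb}=z_{a,b}^m/m!$. This accounts for the factorials in the definition of $T^A_\fa(n,d)$.

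\subsection{The basis theorem}

\begin{Theorem}\label{TBasis}
If $d\leq n$, the standard codeterminants
$$
\X_\bS\Y_\bT\qquad(\bla\in\La^I_+(n,d),\ \bS\in\Std^X(\bla),\ \bT\in\Std^Y(\bla))
$$
form a $\kk$-basis of $T^A_\fa(n,d)$.
\end{Theorem}

\begin{proof}
For standard $\bS,\bT$ of the same shape, let $f_{\bS,\bT}\in L_d$ be the product, in any order, of the minors $D_{\ba,\bb}$, where $\ba$ runs over the columns of $\bS$ and $\bb$ is the corresponding column of $\bT$. By Lemma~\ref{LMinor}, the leading terms of the $\varphi(D_{\ba,\bb})$ multiply to $\pm u^\bT t^\bS$. This is non-zero, as no row of $\bS$ or $\bT$ repeats an odd letter. So it is the leading term of $\varphi(f_{\bS,\bT})$.

Order the pairs $(\bS,\bT)$ by their monomials $u^\bT t^\bS$. By Lemma~\ref{LCoef}, the matrix
$$
\big(\langle f_{\bS,\bT},\,\X_{\bS'}\Y_{\bT'}\rangle\big)
$$
is triangular with diagonal entries $\pm1$. It equals $FC$, where the rows of $F$ express the $f_{\bS,\bT}$ in the basis $\{z^{(w)}\}$, and the columns of $C$ express the standard codeterminants in the basis $\{\eta_w\}$. Both matrices have entries in $\kk$, and both are square by Lemma~\ref{LCount}. Thus $\det F\det C=\pm1$, and $C$ is invertible over $\kk$.
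\end{proof}

\section{Quasi-hereditary structure on $T^A_\fa(n,d)$}\label{SMain}

For $\bla\in\La^I_+(n,d)$, put
$$
\X(\bla):=\{\X_\bS\mid\bS\in\Std^X(\bla)\},\qquad\Y(\bla):=\{\Y_\bT\mid\bT\in\Std^Y(\bla)\},
$$
and let $\X$ and $\Y$ be the unions of these sets over $\bla$. The element $e_\bla:=\X_{\bT^\bla}=\Y_{\bT^\bla}$ is the sum of all pure tensors in which each $e_iE_{k,k}$ occurs as a factor exactly $\la^{(i)}_k$ times.

\begin{Lemma}\label{LAct}
For $\bla,\bmu\in\La^I_+(n,d)$, $\bS\in\Std^X(\bla)$ and $\bT\in\Std^Y(\bla)$, we have
$$
\X_\bS e_\bla=\X_\bS,\quad e_\bmu\X_\bS=\delta_{\bmu,\wt(\bS)}\X_\bS,\quad
e_\bla\Y_\bT=\Y_\bT,\quad\Y_\bT e_\bmu=\delta_{\bmu,\wt(\bT)}\Y_\bT.
$$
\end{Lemma}

\begin{proof}
Let $v$ be one of the pure tensors in $\X_\bS$. Left multiplication by the even element $e_jE_{s,s}$ fixes a factor $xE_{r,k}$ of $v$ if $s=r$ and $e_jx=x$, and kills it otherwise. By Lemma~\ref{LIdem}(ii), at most one pair $(j,s)$ fixes a given factor. So if $\bmu=\wt(\bS)$ then exactly one summand of $e_\bmu$ fixes $v$ and the others kill it, and if $\bmu\neq\wt(\bS)$ then they all kill it. On the right, a factor $xE_{r,k}$ with $x\in X(i)$ is fixed by $e_iE_{k,k}$ and killed by every other $e_jE_{s,s}$, so the same reasoning gives $ve_\bla=v$. The case of $\Y_\bT$ is symmetric.
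\end{proof}

\begin{Theorem}\label{TMain}
If $d\leq n$, then $\La^I_+(n,d),\X,\Y$ is a heredity data on $T^A_\fa(n,d)$, with initial elements $e_\bla$.
\end{Theorem}

\begin{proof}
The elements of $\X$ and $\Y$ are homogeneous. Axiom (a) of Definition~\ref{DHer} is Theorem~\ref{TBasis}. Axiom (c) is Lemma~\ref{LAct}, together with the equality case of Lemma~\ref{LWeight}.

For (b), let $\eta\in T^A_\fa(n,d)$ and $\bS\in\Std^X(\bla)$. Expand $\eta\X_\bS$ in standard codeterminants, and multiply on the right by $e_\bla$. By Lemma~\ref{LAct}, this leaves $\eta\X_\bS$ unchanged, and removes every term $\X_{\bS'}\Y_{\bT'}$ with $\wt(\bT')\neq\bla$. By Lemma~\ref{LWeight}, each remaining term either has shape greater than $\bla$, or has $\bT'=\bT^\bla$ and so equals $\X_{\bS'}\in\X(\bla)$. Thus
$$
\eta\X_\bS\in\spa\X(\bla)+T^A_\fa(n,d)^{>\bla}.
$$
The statement for $\Y_\bT\eta$ follows in the same way, multiplying by $e_\bla$ on the left.
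\end{proof}

\begin{Remark}
The hypothesis $d\leq n$ was used only in Lemma~\ref{LCount}, to exclude shapes with more than $n$ rows. If for each $i$ one of $X(i)$, $Y(i)$ is $\{e_i\}$, then no such shape carries both a standard $X$-tableau and a standard $Y$-tableau. In that case Theorem~\ref{TMain} holds for all $n$ and $d$. Taking $A=\kk$, we recover Green's basis of every classical Schur algebra.
\end{Remark}

\end{document}
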